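# Projection-to-Born-improved Subtractions without Integration below the Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projection-to-Born (P2B) improved slicing removes fiducial power corrections by integrating real-emission matrix elements down to vanishing 0-jettiness. If that integration stops at $\tau_0=\delta$, we show that an error of order $\sqrt\delta$ remains at every perturbative order. We construct a scheme that uses only events with $\tau_0>\delta$ and has an error of order $\delta$, up to logarithms. It slices the Born-projected observable in $\tau_0$ and the P2B difference in $q_T$. The scheme applies through N$^3$LO with published ingredients. It covers smooth-cone isolated photons with exponent $n\le1$, for which $q_T$ slicing has linear power corrections even with recoil. We also factorize the $\sqrt\delta$ term and compute it at NNLO for standard two-body cuts. Finally, we extend the P2B$_\gamma$ prescription to any number of emissions, so that the residual at the slicing cut is independent of the isolation parameters.

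## 1 Introduction

LHC measurements of lepton pairs, Higgs bosons and photon pairs call for QCD predictions at NNLO and N$^3$LO with the experimental cuts included. Many of these predictions use $q_T$ [1] or jettiness [2] slicing. Their accuracy is limited by the power corrections neglected below the slicing cut.

Fiducial cuts and photon isolation enlarge these corrections [3,4]. In $q_T$ slicing, a recoil prescription removes the linear terms caused by kinematic cuts [5,6], but not those caused by isolated photons. The recent N$^3$LO di-photon calculation [7] uses $q_T$ slicing and estimates its power corrections from those at NNLO.

A more general remedy is based on the Projection-to-Born method [8]. One slices the Born-projected observable and integrates the difference from the true observable numerically [3,9]. Campbell, Neumann and Vita [10] implemented this at NNLO and added a prescription, P2B$_\gamma$, for a quark inside a photon isolation cone. Ref. [11] applies P2B improvement to $Z$+jet production.

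Two limitations remain. First, the P2B difference must be integrated down to $\tau_0=0$. Every code stops at a technical cutoff $\delta$, and ref. [10] already meets the limits of double precision at NNLO. Second, P2B$_\gamma$ is defined for one emission, and ref. [10] leaves double emission open.

In this paper we address both. In section 2 we show that the missing part of the P2B difference can be obtained from events above the cutoff and the standard $q_T$ recoil term. This lowers the cutoff error from $\sqrt\delta$ to $\delta$. In section 3 we compute the $\sqrt\delta$ term analytically, which shows that the gain is real. In section 4 we treat isolated photons with any number of emissions. We conclude in section 5.

We work at fixed order $\alpha_s^l$, $l\le3$, relative to the Born process. Beyond this order Glauber exchange affects 0-jettiness factorization [12]. Power counting is done with the method of regions [13], as is standard for these corrections. The symbol $O(\cdot)$ allows for powers of logarithms. All results are analytic, and we report no numerical tests.

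## 2 Projection-to-Born improved subtractions with a finite cutoff

### 2.1 Review of 0-jettiness and $q_T$ subtractions

Let the color singlet have momentum $q$, mass $Q$ and rapidity $Y$, and set $x_{a,b}=Qe^{\pm Y}/E_{\rm cm}$ and $m_T^2=Q^2+q_T^2$. We use light-cone components in the frame where the singlet has zero rapidity. The leptonic 0-jettiness of the final-state partons $k_i$ is

$$\tau\equiv\tau_0=\frac1Q\sum_i\min(k_i^+,k_i^-).\tag{2.1}$$

Let $\tilde q$ have the same $Q$ and $Y$ as $q$, but no transverse momentum. We project each particle of the singlet by [14]

$$\tilde p=p+\frac{2\,p\cdot q}{Q^2}\,\tilde q-\frac{2\,p\cdot(q+\tilde q)}{(q+\tilde q)^2}\,(q+\tilde q).\tag{2.2}$$

This is a transverse boost, analytic in the vector $\vec q_T$. The singlet phase space is then parametrized by a Born point $\Phi_B$ and by $\vec q_T$.

We write the observable and its projection as

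$$\mathcal O=A(\Phi_B,\vec q_T)\,I,\qquad \bar{\mathcal O}=\tilde A(\Phi_B)\,I,\qquad \tilde A(\Phi_B)=A(\Phi_B,\vec 0).\tag{2.3}$$

The bounded function $A$ contains the cuts and the histogram bin. The factor $I$ is the photon isolation, evaluated on the true momenta, with $I=1$ if there is none.

We take the cuts to select a compact region in which the Born amplitudes are smooth. For small transverse momenta we require

$$\int d\Phi_B\,\big|A(\Phi_B,\vec q_T)-A(\Phi_B,\vec q_T^{\,\prime})\big|\le c\,\frac{|\vec q_T-\vec q_T^{\,\prime}|}{Q}.\tag{2.4}$$

This holds for finitely many cuts on piecewise smooth variables with non-vanishing Born gradient at the cut, because the boost moves each boundary by $O(q_T/Q)$. The usual symmetric and asymmetric $p_T$ and rapidity cuts are of this type.

We denote by $\sigma_D(\mathcal O)$ the cross-section restricted to a region $D$. The slicing residual is defined by

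$$\sigma_{\tau<\delta}(\mathcal O)=\sigma_{\rm sub}(\delta)+\Delta\sigma(\delta,\mathcal O).\tag{2.5}$$

The leading-power term $\sigma_{\rm sub}$ is built from hard, beam and soft functions [15]. It depends on the observable only through $\tilde A$, and its beam and soft functions are known to three loops [16].

We also need the leading-power $q_T$ distribution $W(\Phi_B,\vec q_T)$ for $q_T>0$, including gluon spin correlations. It is known to the same order [17].

If the resolved calculation is available only for $\tau>\delta$, the P2B-improved formula is

$$\begin{aligned}\sigma(\mathcal O)={}&\sigma_{\rm sub}(\tau_{\rm cut})+\sigma_{\tau>\tau_{\rm cut}}(\mathcal O)+\sigma_{\delta<\tau<\tau_{\rm cut}}(\mathcal O-\bar{\mathcal O})\\&+\Delta\sigma(\tau_{\rm cut},\bar{\mathcal O})+\sigma_{\tau<\delta}(\mathcal O-\bar{\mathcal O}),\end{aligned}\tag{2.6}$$

with the second line neglected. For one emission, the restriction $\tau>\delta$ is the usual technical cut on the smaller beam invariant, up to ratios of momentum fractions.

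### 2.2 Hadronic and fiducial power corrections

We need two estimates:

$$\Delta\sigma(\delta,\bar{\mathcal O})=O(\delta^{\,p}),\tag{2.7}$$

$$\frac{d\sigma(I)}{d\Phi_B\,d^2\vec q_T}=W(\Phi_B,\vec q_T)+O\!\left(\frac{1}{q_T^2}\Big(\frac{q_T}{Q}\Big)^{p}\right).\tag{2.8}$$

Here we derive them for $I=1$, with $p=1$. In section 4.1 we extend them to smooth-cone isolation with exponent $n$, with $p=\min(1,1/n)$.

**The projected 0-jettiness residual.** The absence of $\sqrt\delta$ terms is known for Drell–Yan and Higgs production [18], and for general singlets in $q\bar q$ annihilation at NLO [19]. The following version of the symmetry argument covers any singlet and any partonic channel.

Fix $\Phi_B$, so that $\tilde A$ is a constant. Momentum conservation gives

$$\vec q_T=-\sum_i\vec k_{Ti},\qquad p_a^-=m_T+\sum_ik_i^-,\qquad p_b^+=m_T+\sum_ik_i^+ .$$

The integrand consists of rational functions of the real and loop momenta, PDFs, and $\theta(\delta-\tau)$. The singlet momenta enter through the inverse of (2.2).

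Set $\lambda^2=\delta$. Besides hard loop momenta, the modes are

$$(k^+,k^-,k_T)\sim Q(\lambda^2,1,\lambda),\qquad Q(1,\lambda^2,\lambda),\qquad Q(\lambda^2,\lambda^2,\lambda^2).$$

In each region, insert these scalings and call the rescaled integrand $G$. The step function is exactly homogeneous. Since (2.2) is analytic, $G$ has an expansion in integer powers of $\lambda$.

Now reverse $\lambda$ together with all rescaled collinear transverse momenta $\hat k_T$, real and virtual. This leaves every physical momentum unchanged, so

$$G(-\lambda;\hat k_T)=G(\lambda;-\hat k_T).\tag{2.9}$$

The measure is invariant under $\hat k_T\to-\hat k_T$. It scales with an even power of $\lambda$, apart from the factors $\lambda^{-2\epsilon}$ that generate logarithms. All odd orders therefore integrate to zero. Mass-factorization counterterms are convolutions of lower orders and obey the same argument.

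The order $\lambda^0$ is $\sigma_{\rm sub}$ and the next is $\lambda^2$, which gives (2.7). The projection is essential here: the unprojected acceptance need not be analytic in $\vec q_T$, as eq. (3.2) will show.

**The $q_T$ distribution.** Now set $\lambda=q_T/Q$, with soft modes scaling as $Q(\lambda,\lambda,\lambda)$. The expansion at fixed $\Phi_B$ and $\vec q_T$ again proceeds in integer powers of $\lambda$, and its first term is $W$. The additional region in which hard partons balance one another is regular at $q_T=0$, so it is of relative order $\lambda^2$. This gives (2.8). No cancellation of linear terms is required.

### 2.3 Calculation of fiducial power corrections from above the cut

The two parts of the P2B decomposition need not be sliced in the same variable. Introduce a second cutoff $q_0$, which may depend on $Q$ and $Y$, and the event weight

$$w=\theta(\tau>\delta)\,\bar{\mathcal O}+\theta(q_T>q_0)\,(\mathcal O-\bar{\mathcal O}).\tag{2.10}$$

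This weight is infrared safe. It vanishes when both variables are below their cuts and equals $\mathcal O$ when both are above. Hence $\sigma(w)$ needs only the singlet-plus-one-parton process at one order lower. We have the exact identity

$$\sigma(\mathcal O)=\sigma(w)+\sigma_{\tau<\delta}(\bar{\mathcal O})+\sigma_{q_T<q_0}(\mathcal O-\bar{\mathcal O}).\tag{2.11}$$

We replace the second term by $\sigma_{\rm sub}(\delta)$, with error (2.7). We replace the third by the standard recoil correction [5,6],

$$\sigma_{\rm rec}(q_0)=\int d\Phi_B\int_{q_T<q_0}\!d^2\vec q_T\;W(\Phi_B,\vec q_T)\,\big[A(\Phi_B,\vec q_T)-\tilde A(\Phi_B)\big].\tag{2.12}$$

This integral converges by (2.4), and terms localized at $q_T=0$ drop out of it.

The error of the second replacement is a product of two small factors. By (2.4) and (2.8) it is bounded, up to logarithms, by a constant times

$$\int_0^{q_0}\frac{dq_T}{q_T}\,\frac{q_T}{Q}\Big(\frac{q_T}{Q}\Big)^{p}=O\!\left((q_0/Q)^{1+p}\right).\tag{2.13}$$

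A correction that is linear in the $q_T$ distribution thus enters the cross-section only quadratically.

Choose $q_0^2\propto\delta Q^2$. Since $(1+p)/2\ge p$, we obtain our main result:

$$\boxed{\;\sigma(\mathcal O)=\sigma(w)+\sigma_{\rm sub}(\delta)+\sigma_{\rm rec}(q_0)+O(\delta^{\,p})\;}\tag{2.14}$$

The closest precedent we know is the N$^3$LO Higgs calculation of ref. [20]. It combines $q_T$ recoil with a known total cross-section, whereas (2.14) needs no inclusive result.

**Only events with $\tau>\delta$ are needed.** Massless partons satisfy $k_T^2=k^+k^-$. The available beam momenta give

$$\sum_ik_i^-\le Q\Big(\frac1{x_a}-1\Big),\qquad\sum_ik_i^+\le Q\Big(\frac1{x_b}-1\Big).$$

By the Cauchy–Schwarz inequality,

$$q_T^2\le\sum_i\min(k_i^+,k_i^-)\,\sum_j\max(k_j^+,k_j^-)\le\kappa\,\tau\,Q^2,\qquad\kappa=\frac1{x_a}+\frac1{x_b}-2.\tag{2.15}$$

For $q_0^2=\kappa\,\delta\,Q^2$, the condition $q_T>q_0$ therefore implies $\tau>\delta$, and

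$$w=\theta(\tau>\delta)\,\big[\theta(q_T>q_0)\,\mathcal O+\theta(q_T<q_0)\,\bar{\mathcal O}\big].\tag{2.16}$$

In words, one runs ordinary $\tau$ slicing, applies the cuts to the projected momenta whenever $q_T<q_0$, and adds the recoil term.

At the LHC $\kappa$ is large, and it multiplies the error (2.13). One may therefore prefer $q_0^2\sim\delta Q^2$ with the weight (2.10). This also samples events with $q_T>q_0$ and $\delta/\kappa<\tau<\delta$, and the power of the error is unchanged.

## 3 Di-lepton and Higgs production at NNLO

We now compute the last term of (2.6), which is lost when the P2B integration stops at $\delta$. Its $\sqrt\delta$ scaling was found at NLO in ref. [3]. The results apply to quark-initiated channels and to gluon-fusion Higgs production. Through NNLO they also cover di-photon production, whose loop-induced $gg$ channel first contributes to this term at N$^3$LO.

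### 3.1 Factorization of the square-root term

For $\tau<\delta$, collinear partons carry transverse momentum $O(\lambda Q)$ and soft partons carry $O(\lambda^2Q)$. By (2.4), the weight $A-\tilde A$ is $O(\lambda)$ and soft recoil changes it only by $O(\lambda^2)$. To accuracy $O(\lambda^2)$ we may therefore use the leading-power joint factorization in $\tau$ and $\vec q_T$ [21]:

$$\begin{aligned}\sigma_{\tau<\delta}(\mathcal O-\bar{\mathcal O})&=\int d\Phi_B\sum_{ij}H_{ij}\,\big\langle A(\Phi_B,\vec k_a+\vec k_b)-\tilde A\big\rangle_{ij}+O(\delta),\\
\langle g\rangle_{ij}&=\int dt_a\,dt_b\,dk_s\,d^2\vec k_a\,d^2\vec k_b\;B_i(t_a,x_a,\vec k_a)\,B_j(t_b,x_b,\vec k_b)\,S(k_s)\\&\qquad\times\theta\Big(\delta-\frac{t_a+t_b}{Q^2}-\frac{k_s}{Q}\Big)\,g .\end{aligned}\tag{3.1}$$

The $B_i$ are fully differential beam functions, with polarization indices contracted for gluons. The hard function $H_{ij}$ includes the Born factor. Isolation adds a correction of relative order $\delta^{1/n}$, as shown in section 4.1. In the channels considered, the weight in (3.1) is independent of the direction of $\vec q_T$.

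Take two massless particles with Born transverse momentum $\tilde p_T$. The boost gives

$$p_{T1,2}=\tilde p_T\pm\tfrac12q_T\cos\phi+O(q_T^2).$$

The softer particle thus has $\tilde p_T-\frac12q_T|\cos\phi|$ and the harder has $\tilde p_T+\frac12q_T|\cos\phi|$. The shift of a single rapidity boundary is linear in $\cos\phi$ and averages to zero. Intersections of boundaries contribute $O(q_T^2)$. Since $|\cos\phi|$ averages to $2/\pi$, we recover the known linear acceptance [3,22],

$$\int\frac{d\phi}{2\pi}\,(A-\tilde A)=\frac{s}{\pi}\,q_T\;\boldsymbol\delta(\tilde p_T-p_c)\,\Theta+O(q_T^2).\tag{3.2}$$

Here $\boldsymbol\delta$ is the Dirac distribution and $\Theta$ collects the other Born cuts. For symmetric cuts, $s=-1$ and $p_c$ is the common threshold. For asymmetric cuts, $s=+1$ and $p_c$ is the higher threshold.

The square-root term is therefore

$$\sigma_{1/2}(\delta)=\frac s\pi\int d\Phi_B\;Q\,\boldsymbol\delta(\tilde p_T-p_c)\,\Theta\sum_{ij}H_{ij}\,M_{ij}(\delta),\qquad M_{ij}=\Big\langle\frac{|\vec k_a+\vec k_b|}{Q}\Big\rangle_{ij}.\tag{3.3}$$

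### 3.2 The recoil moment through NNLO

Set $a=\alpha_s/4\pi$ and $\mu=Q$. For quark beams let $(C,\gamma)=(C_F,6C_F)$, and for gluon beams let $(C,\gamma)=(C_A,2\beta_0)$, with $\beta_0=(11C_A-4T_Fn_f)/3$.

Let $P$ be the leading-order DGLAP kernel in the $\alpha_s/2\pi$ normalization, and define

$$K_{ij}(z)=\sqrt\zeta\,P_{ij}(z),\qquad\zeta=\frac{1-z}{z}.\tag{3.4}$$

This kernel is non-negative and integrable at $z=1$. Products of kernels denote Mellin convolutions with flavor sums.

We use the one- and two-loop beam functions of Gaunt and Stahlhofen [23], in the normalization of eqs. (2.7) and (A.3) of their quark paper. We write $\mathcal I$ and $J$ for their coefficients $I^{(1)}(z)$ and $J^{(2)}(t,z,\vec k^{\,2})$.

Weighting with $|\vec k|$ removes all terms localized at $\vec k=0$. With $y=\vec k^{\,2}/t$ and $\mathcal L_0(y)=[\theta(y)/y]_+$, the two non-trivial integrals are

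$$\int_0^\zeta\!dy\,\sqrt y\,\mathcal L_0(y)=2\sqrt\zeta,\qquad\int_0^\zeta\!dy\,\sqrt y\,\mathcal L_0(\zeta-y)=\sqrt\zeta\,(\ln\zeta+2\ln2-2).$$

The $\ln\zeta$ cancels an explicit logarithm in the two-loop function. With $L_t=\ln(t/Q^2)$ we find

$$\begin{aligned}\int d^2\vec k\,|\vec k|\,B=\frac1{\sqrt t}\Big\{2aK+a^2\Big[&4CKL_t^2+\big((16C\ln2-\gamma-2\beta_0)K+4KP\big)L_t\\&+4\mathcal J\Big]\Big\}f,\end{aligned}\tag{3.5}$$

where $\mathcal J(z)=\int_0^\zeta dy\,\sqrt y\;t\,J(t,z,yt)$ is independent of $t$.

Next we take the Laplace transform in $\tau$, with conjugate variable $\nu$ and $\ell=-\ln(\nu e^{\gamma_E})$. Under $\int dt\,t^{-1/2}e^{-\nu t/Q^2}$ one has

$$L_t\to\ell-2\ln2,\qquad L_t^2\to(\ell-2\ln2)^2+\frac{\pi^2}{2}.$$

The transformed moment of $|\vec k|/Q$ is then

$$m=\sqrt{\frac\pi\nu}\,\Big\{2aK+a^2\Big[\big(4C\ell^2-(\gamma+2\beta_0)\ell\big)K+4\ell KP+K^{(2)}\Big]\Big\}f,\tag{3.6}$$

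$$K^{(2)}=C\,(2\pi^2-16\ln^22)\,K+2\ln2\,\big[(\gamma+2\beta_0)K-4KP\big]+4\mathcal J.\tag{3.7}$$

As a check, $m$ must obey the evolution equation of the ordinary beam function, because renormalization does not act on $\vec k$. This equation fixes all logarithms in (3.6) independently. It requires in particular the cancellation of the $\ell\ln2$ terms, which does occur.

The ordinary one-loop beam and soft functions in Laplace space are

$$b=\Big[1+a\Big(2C\ell^2-\frac\gamma2\ell+2\ell P+2\mathcal I+\frac{\pi^2}3C\Big)\Big]f,\qquad\tilde S=1-aC\,(8\ell^2+\pi^2).\tag{3.8}$$

We now split

$$|\vec k_a+\vec k_b|=k_a+k_b+\big(|\vec k_a+\vec k_b|-k_a-k_b\big).$$

The first two terms give $\tilde S\,(m_ab_b+b_am_b)$. The last term needs an emission from each beam, so it starts at order $a^2$.

For that term, put $t_a=\tau Q^2\omega$ and $t_b=\tau Q^2(1-\omega)$, and integrate over $\tau<\delta$. The result is $2a^2\sqrt\delta\,X$, with

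$$\begin{aligned}X=4\sum_{kl}&\int\frac{dz_a}{z_a}\frac{dz_b}{z_b}\,f_k\Big(\frac{x_a}{z_a}\Big)f_l\Big(\frac{x_b}{z_b}\Big)\int_0^1\frac{d\omega}{\omega(1-\omega)}\int_0^{2\pi}\frac{d\phi}{2\pi}\\&\times\big[P_{ik}(z_a)P_{jl}(z_b)+P^L_k(z_a)P^L_l(z_b)\cos2\phi\big]\\&\times\Big[\sqrt{u^2+v^2+2uv\cos\phi}-u-v\Big].\end{aligned}\tag{3.9}$$

Here $u^2=\omega\zeta_a$ and $v^2=(1-\omega)\zeta_b$. The linear-polarization kernel is $P^L_k=2C_k\zeta$ for Higgs production, where $C_k$ is the Casimir of parton $k$. It vanishes for quark beams. The last bracket is bounded in modulus by $2\sqrt{uv}$, so all endpoint integrals converge.

To return to the cumulant we use $\nu^{-\eta}\to\delta^\eta/\Gamma(1+\eta)$ and differentiate at $\eta=1/2$:

$$\sqrt{\frac\pi\nu}\,\{1,\ \ell,\ \ell^2\}\;\to\;2\sqrt\delta\,\Big\{1,\ \Lambda,\ \Lambda^2+4-\frac{\pi^2}2\Big\},\qquad\Lambda=\ln(4\delta)-2.$$

Let $F=f_i(x_a)f_j(x_b)$. Let subscripts on kernels indicate the beam on which they act, and write $\mathbf K=K_a+K_b$ and $\mathbf P=P_a+P_b$. Then $M=aM^{(1)}+a^2M^{(2)}+\dots$, with

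$$M^{(1)}=4\sqrt\delta\;\mathbf KF,\tag{3.10}$$

$$\begin{aligned}M^{(2)}=2\sqrt\delta\,\Big\{\Big[&-8C\Lambda^2\,\mathbf K+\Lambda\big(4\mathbf{KP}-2(\gamma+\beta_0)\mathbf K\big)+C\Big(\frac{8\pi^2}3-32\Big)\mathbf K\\&+4(K_a\mathcal I_b+\mathcal I_aK_b)+K_a^{(2)}+K_b^{(2)}\Big]F+X\Big\}.\end{aligned}\tag{3.11}$$

Equations (3.3), (3.10) and (3.11) give the complete square-root term at NNLO, including its constant. Adding $\sigma_{1/2}$ to plain $\tau$ slicing is thus a recoil prescription for 0-jettiness. For these cuts it reaches the accuracy of (2.14) with neither a projection nor a second cutoff.

### 3.3 The error of a truncated P2B integration

The double logarithms of $m$, $b$ and $\tilde S$ exponentiate by their evolution equations. They combine into $e^{-4aC\ell^2}$. The two-beam term is lower by two logarithms. Hence

$$M^{(l)}=\frac{4\,(-4C)^{l-1}}{(l-1)!}\,\sqrt\delta\,\ln^{2l-2}\!\delta\;\,\mathbf KF+\text{lower logarithms}.\tag{3.12}$$

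For positive PDFs $\mathbf KF>0$, so the coefficient in (3.3) does not vanish whenever the $p_T$ cut is active. For any choice of $\tau_{\rm cut}$, stopping the P2B integration at $\delta$ therefore loses a term of exactly the order $\sqrt\delta\,\ln^{2l-2}\delta$. Equation (2.14) recovers this term. At N$^3$LO it does so without the three-loop fully differential beam function.

## 4 Di-photon production

### 4.1 Power corrections in the presence of photon isolation

Smooth-cone isolation [24] requires the partonic transverse energy within a distance $r$ of each photon to satisfy

$$E_T(r)\le E_T^{\rm iso}\left(\frac{1-\cos r}{1-\cos R}\right)^n\qquad\text{for all }r\le R.\tag{4.1}$$

The resulting power corrections were derived at NLO in refs. [3,4]. We now extend (2.7) and (2.8) to any number of emissions.

The photons have bounded rapidity. For $\tau<\delta$, all partons in their cones are therefore soft, with $E_T\lesssim\lambda^2Q$. Condition (4.1) acts only at angles $r\lesssim\rho$, where

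$$\rho^2\sim R^2\,\big(\lambda^2Q/E_T^{\rm iso}\big)^{1/n}.$$

Wide-angle soft partons always pass it.

We must add modes associated with each photon. In light-cone coordinates along the true photon direction, these are soft momenta $\lambda^2Q(\rho^2,1,\rho)$ and energetic loop momenta $Q(\lambda^2\rho^2,1,\lambda\rho)$ and $Q(\lambda^2,1,\lambda)$. The rotation to these coordinates has unit Jacobian and is analytic in $\vec q_T$.

In every mode, the light-cone components are even in both $\lambda$ and $\rho$. Reversing either parameter is thus equivalent to reversing a set of transverse integration momenta. The argument of (2.9) applies to each parameter separately, and only terms $\lambda^{2j}\rho^{2k}$ survive, times logarithms.

Collinear singularities of the cross-section are at most logarithmic, so $k\ge0$. For $j=0$, soft partons couple only to the Wilson lines along the beams. Their amplitudes are regular in the photon direction, so a cluster inside the angle $\rho$ costs a solid-angle factor $\rho^2$. The only term with $j=k=0$ is therefore $\sigma_{\rm sub}$.

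Photon–quark collinear singularities first appear at $j=1$, where (4.1) turns them into logarithms of $\rho$. We conclude that

$$\Delta\sigma(\delta,\bar{\mathcal O})=O(\lambda^2)+O(\rho^2)=O(\delta)+O(\delta^{1/n}).\tag{4.2}$$

For the $q_T$ distribution the same counting holds with soft energy $q_T$ in place of $\lambda^2Q$. The relative corrections are $O(q_T/Q)$ and $O((q_T/Q)^{1/n})$. Configurations with balancing hard partons are finite because of (4.1), and they remain of relative order $q_T^2/Q^2$.

Equations (2.7) and (2.8) therefore hold with $p=\min(1,1/n)$, and so does (2.14).

The two variables play complementary roles. Soft quarks and isolation give linear terms in $q_T$ slicing, but only $O(\delta)$ terms in $\tau$ slicing when $n\le1$. Kinematic cuts give $\sqrt\delta$ terms in $\tau$ slicing, which the $q_T$ recoil captures. In (2.14) the linear soft-quark term appears only multiplied by $A-\tilde A$, so it becomes quadratic.

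### 4.2 Capturing isolation power corrections for any number of emissions

If the resolved calculation is stable well below the desired slicing cut, the range $\delta<\tau<\tau_{\rm cut}$ can also be used to capture the isolation corrections.

P2B$_\gamma$ does this for one emission by switching off the counterterm when a quark is in the cone [10]. The same veto cannot be imposed on two emissions. It would reject an arbitrarily soft $q\bar q$ pair while accepting the parent gluon.

We instead keep a flavor-blind reference isolation in the counterterm. Let $I[n_0]$ denote condition (4.1) with a fixed radius $R_0$, a fixed energy $E_0\sim Q$ and exponent $n_0$. For $0<n_2<n_1\le1$, define

$$\tilde{\mathcal O}=\tilde A\,I_0,\qquad I_0=\frac{n_1\,I[n_1]-n_2\,I[n_2]}{n_1-n_2}.\tag{4.3}$$

Each term is infrared safe and free of photon–quark singularities for any number of partons. The coefficients add to one, so $\tilde{\mathcal O}$ has the same leading-power term as $\mathcal O$.

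Applying (2.5) to $\tilde{\mathcal O}$ at both cutoffs gives

$$\sigma_{\rm sub}(\delta)=\sigma_{\rm sub}(\tau_{\rm cut})-\sigma_{\delta<\tau<\tau_{\rm cut}}(\tilde{\mathcal O})+\Delta\sigma(\tau_{\rm cut},\tilde{\mathcal O})-\Delta\sigma(\delta,\tilde{\mathcal O}).$$

The last term is $O(\delta)$ by (4.2). Substituting into (2.14), we find

$$\begin{aligned}\sigma(\mathcal O)={}&\sigma\big(w-\theta(\delta<\tau<\tau_{\rm cut})\,\tilde{\mathcal O}\big)+\sigma_{\rm sub}(\tau_{\rm cut})+\sigma_{\rm rec}(q_0)\\&+\Delta\sigma(\tau_{\rm cut},\tilde{\mathcal O})+O(\delta^{\,p}).\end{aligned}\tag{4.4}$$

The residual $\Delta\sigma(\tau_{\rm cut},\tilde{\mathcal O})$ is exactly independent of $R$, $E_T^{\rm iso}$ and $n$, with double and triple emissions included. By (4.2) it is $O(\tau_{\rm cut})$ for every physical exponent $n$. The physical isolation parameters enter the error only through the term at the smaller cutoff $\delta$.

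The coefficients in (4.3) are chosen to reproduce P2B$_\gamma$ for one emission. A soft quark near a photon is distributed as

$$d\sigma=d\sigma_{qg\to\gamma q}\,\frac{\alpha e_q^2}{2\pi}\,\frac{dE_T}{p_T^\gamma}\,\frac{dr^2}{r^2},$$

up to relative terms of order $r^2$ after azimuthal averaging. Inside the cone, $I[n_0]$ gives

$$\int\frac{dr^2}{r^2}=\frac1{n_0}\ln\frac{E_0}{E_T}+O(R_0^2).$$

The logarithm cancels in (4.3). Up to $O(R_0^2)$, the in-cone quark thus drops out of the counterterm after angular integration, as it does point by point in P2B$_\gamma$. For $n_1<1$, the effect of the reference cones on a soft gluon is smaller than $O(\tau_{\rm cut})$.

Without isolation, set $I_0=1$. The residual in (4.4) is then the one of ref. [10]. Its known leading logarithms for Drell–Yan and Higgs production [9,18] can be added as before.

### 4.3 Comparison of cutoff errors

The table compares the methods for isolated photon pairs with $n\le1$ and standard $p_T$ cuts. In each case the resolved calculation reaches down to $\tau\sim\delta$.

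| Method | Cutoff error, up to logarithms |
|---|---|
| $\tau_0$ slicing | $\delta^{1/2}$ |
| $q_T$ slicing, with or without recoil | $\delta^{1/2}$ |
| P2B-$\tau_0$ and P2B$_\gamma$-$\tau_0$ | $\delta^{1/2}$, plus the residual at $\tau_{\rm cut}$ |
| Eq. (2.14) | $\delta$ |

The first and third rows follow from section 3.3. The modifications in P2B$_\gamma$ concern soft partons and do not affect the square-root term. The second row follows from the linear corrections found in refs. [3,4], since a collinear emission at the cut has $\tau\sim q_{T\rm cut}^2/Q^2$.

Equivalently, an accuracy $\varepsilon$ requires $\delta\sim\varepsilon$ in (2.14), compared with $\delta\sim\varepsilon^2$ for the other methods.

This also reduces the terms that must cancel between the analytic and numerical parts. The leading Sudakov exponents have magnitude

- $4aC\ln^2\varepsilon$ for (2.14),
- $8aC\ln^2\varepsilon$ for $q_T$ slicing,
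- $16aC\ln^2\varepsilon$ for plain $\tau_0$ slicing.

At N$^3$LO the leading logarithm is thus asymptotically smaller than in the two plain slicing methods by factors of 8 and 64.

## 5 Conclusions

We have shown that P2B-improved subtractions do not require integration below the cutoff. Slicing the projected observable in $\tau_0$ and the P2B difference in $q_T$ gives an error $O(\delta)$ from events with $\tau_0>\delta$ alone. A P2B integration stopped at the same point has an error of order $\sqrt\delta\,\ln^{2l-2}\delta$, whose NNLO coefficient we computed in full.

For isolated photons with $n\le1$, the new scheme has no linear power corrections through N$^3$LO and uses only known beam and soft functions. A reference isolation extends P2B$_\gamma$ to any number of emissions and removes the isolation parameters from the residual at the slicing cut.

Two limitations remain. The hadronic residual is still linear in $\tau_{\rm cut}$. For $n>1$, the error at the technical cutoff is $O(\delta^{1/n})$, which improves on $\sqrt\delta$ only for $n<2$. The best choice of $q_0$ and the gain in computing time have to be determined in an implementation.
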